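# Lattices from combinatory logic beyond the Mockingbird

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giraudo proved that the reducts of any term on the Mockingbird $\mathbf Mx\to xx$ form a lattice, and asked for a criterion valid for all combinatory logic systems. We prove a general lattice theorem that assumes neither termination, finiteness, nor nonerasure. It implies that a terminating system has the lattice property if and only if none of its right-hand sides is a variable. We determine which hierarchical systems have the poset and lattice properties, and we settle the lattice property for fourteen classical combinators. Finally, we show that both properties are undecidable, even for a single combinator.

**Keywords:** Lattices; Combinatory logic; Rewrite systems; Undecidability.

## Introduction

A combinatory logic system (CLS) consists of finitely many basic combinators, each with a rule that rearranges, copies, or erases its arguments. Many of them bear the bird names given by Smullyan [Smu85]. Rewriting defines a preorder $\preccurlyeq$ on terms. The system has the *poset property* if $\preccurlyeq$ is antisymmetric. It has the *lattice property* if, moreover, the set $\mathcal P(t)$ of reducts of each term $t$ is a lattice.

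Giraudo [Gir22a, Gir22b] proved the lattice property for $\mathbf M$ by encoding terms as duplicative forests, and observed that it fails for $\mathbf Ix\to x$. He placed $\mathbf M$ in the family of hierarchical combinators, and asked for a general criterion deciding the two properties. The only other positive result we know concerns the Starling $\mathbf S$. By [WP26, Proposition 6.1], two convertible $\mathbf S$-terms have a least common reduct, from which the lattice property for these terms follows.

There is also a classical theorem on reduction *sequences*: in an orthogonal system, those with a given source form a join-semilattice modulo permutation equivalence [BL79, HL91]. This does not pass to terms, because inequivalent sequences may have the same target.

We introduce a condition on terms, called tameness, which restricts how rewriting at the root can return to its starting point up to conversion. Our results are the following.

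- **(a)** If no right-hand side is a variable, then $\mathcal P(t)$ is a lattice for every tame term $t$ (Theorem 2.5). This covers all terms on $\mathbf M$, all terms on $\mathbf S$, and every strongly normalizing term of every such system.
- **(b)** A terminating system has the lattice property if and only if no right-hand side is a variable (Theorem 3.1).
- **(c)** Among the fourteen birds listed in [Gir22b], the lattice property fails exactly for the Identity bird, the Kestrel, and the Lark (Theorem 3.3).
- **(d)** For hierarchical systems, both properties can be read off the rules (Theorem 4.1). In particular, a locally finite system with the poset property need not have the lattice property.
- **(e)** Both properties are undecidable for a single combinator. The lattice property remains undecidable when the poset property is known to hold (Theorem 5.1). Hence the criterion asked for by Giraudo cannot be effective in general.

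Our construction of joins uses the classical tiling by parallel moves [Ros73, HL91]. The new point is that the tiles are joins of terms. Our counting of root steps is related in spirit to the clocks of [EHK10].

Section 1 introduces levels and tameness, and Section 2 proves the lattice theorem. Sections 3 and 4 contain the classifications. Section 5 treats undecidability.

*General notations and conventions.* We write $[n]$ for $\{1,\dots,n\}$. The size $|t|$ of a term is its number of nodes. For sets $A,B$ of terms, $AB$ is the set of applications $ab$ with $a\in A$ and $b\in B$.

## 1. Values and levels

A *term* is either a leaf, that is a variable or a basic combinator, or an application $t=t^-t^+$. Application associates to the left. Every term is thus uniquely of the form $\ell u_1\dots u_p$ with $\ell$ a leaf, and the $u_i$ are its *arguments*.

In a CLS, each basic combinator $\mathbf X$ has one rule $\mathbf Xx_1\dots x_n\to t_{\mathbf X}$. Here $n\ge1$ is the *order* of $\mathbf X$, and $t_{\mathbf X}$ is built from $x_1,\dots,x_n$ only. The CLS is *collapsing* if some $t_{\mathbf X}$ is a variable. It is *nonerasing* if every rule keeps all its variables.

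A *redex* is a term $\mathbf Xu_1\dots u_n$, and its *contractum* is $t_{\mathbf X}[u_1,\dots,u_n]$. A *step* $s\Rightarrow t$ replaces a redex occurring in $s$ by its contractum. It is a *root step* if this redex is $s$ itself, and a *loop* if $s=t$. We denote by $\preccurlyeq$ and $\equiv$ the preorder and the equivalence generated by $\Rightarrow$. Every CLS is confluent, so equivalent terms have a common reduct [Ros73; Gir22a, Proposition 1.1].

A *head step* is a step $\mathbf Xu_1\dots u_p\Rightarrow t_{\mathbf X}[u_1,\dots,u_n]u_{n+1}\dots u_p$. The *head reduction* of a term is the maximal sequence of head steps starting from it. The next lemma is a form of the standardization theorem, proved in the manner of [Kas00].

**Lemma 1.1.** *If $s\preccurlyeq\ell v_1\dots v_p$, then the head reduction of $s$ contains a term $\ell u_1\dots u_p$ with $u_i\preccurlyeq v_i$ for all $i$.*

*Proof.* Define recursively $s\lhd\ell v_1\dots v_p$ to mean that the head reduction of $s$ contains some $\ell u_1\dots u_p$ with all $u_i\lhd v_i$. This relation is reflexive, compatible with application, and contained in $\preccurlyeq$.

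It suffices to show that $s\lhd t\Rightarrow t'$ implies $s\lhd t'$. For a step inside an argument, use induction on $t$. For a head step, perform the corresponding head step on $\ell u_1\dots u_p$ and use compatibility with application. ∎

A *value* is a term $\mathbf Xu_1\dots u_k$ with $k$ smaller than the order of $\mathbf X$. Its reducts are obtained by reducing its arguments. By confluence and Lemma 1.1, a term $t$ is equivalent to a value if and only if its head reduction ends in a value. We then say that $t$ *has a value*, and denote this last term by $\mathrm{val}(t)$.

The values of equivalent terms have the same head and the same number of arguments. If $st$ has a value, then so does $s$, because head steps of $s$ give head steps of $st$.

Let $\partial_it$ be the $i$-th argument of $\mathrm{val}(t)$, when it exists. For a word $\pi$ of positive integers, let $\partial_\pi$ be the corresponding composite. For the empty word it is the identity.

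**Lemma 1.2.** *The domain of $\partial_\pi$ is a union of $\equiv$-classes. The map $\partial_\pi$ preserves $\preccurlyeq$, $\equiv$, and least upper bounds of pairs.*

*Proof.* It suffices to treat $\partial_i$. All assertions but the last follow from Lemma 1.1 and confluence. Let $d$ be a least upper bound of $a,b$, and let $e$ be an upper bound of $\partial_ia,\partial_ib$. Replacing the $i$-th argument of $\mathrm{val}(d)$ by $e$ gives a value above $a$ and $b$, hence above $d$. Thus $\partial_id\preccurlyeq e$. ∎

Until the end of Section 2, **the CLS is noncollapsing**. Each leaf is then alone in its $\equiv$-class. For applications $s,t$, write
$$s\approx t\iff s^-\equiv t^-\text{ and }s^+\equiv t^+,\qquad s\trianglelefteq t\iff s^-\preccurlyeq t^-\text{ and }s^+\preccurlyeq t^+.$$
A *level* is a class of $\approx$. When $\mathrm{val}(t^-)=\mathbf Xu_1\dots u_{n-1}$ with $\mathbf X$ of order $n$, set
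$$\rho(t):=t_{\mathbf X}[u_1,\dots,u_{n-1},t^+].$$
This is the result of the first root step in the head reduction of $t$.

The domain of $\rho$ is a union of levels. Since $t_{\mathbf X}$ is an application, $\rho$ preserves $\approx$ and $\trianglelefteq$. Induction on the length of a reduction therefore gives:
$$\text{if a reduction from an application $s$ to $t$ has $k$ root steps, then }\rho^k(s)\trianglelefteq t.\tag{1.1}$$

A level $A$ is *periodic* if $\rho^k$ maps $A$ into $A$ for some $k\ge1$. It is *tame* if it is not periodic, or if each redex belonging to $A$ equals its contractum. A term is *tame* if every application occurring in one of its reducts lies in a tame level. Subterms and reducts of tame terms are tame. The CLS is *tame* if all its levels are.

For instance, in the Mockingbird CLS, $\rho(\mathbf Mu)=uu$ is in the domain of $\rho$ only if $u=\mathbf M$. The only periodic level is $\{\mathbf{MM}\}$, so this CLS is tame.

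**Lemma 1.3.** *Let $A$ be a tame level and $c\in A$.*

1. *If $s\in A$ and $s\preccurlyeq r\preccurlyeq c$, then $s\trianglelefteq r\trianglelefteq c$. In particular, $r\in A$.*
2. *If $k\ge0$ is least such that $\rho^k(s)\in A$, then $s\preccurlyeq c$ if and only if $\rho^k(s)\trianglelefteq c$.*

*Proof.* If a reduction from $A$ to $A$ has a root step, then $A$ is periodic by (1.1). All root steps from $A$ are then loops. This gives the first assertion.

If $s\preccurlyeq c$, then (1.1) gives $\rho^j(s)\trianglelefteq c$ for some $j\ge k$. Hence $\rho^k(s)\preccurlyeq c$, and the first assertion applies. The converse is immediate. ∎

## 2. The lattice theorem

We first show that, within a level, lying below a given tame term imposes independent conditions on the two children.

Fix a level $A$. An *atom* is a map on $A$ that is either constant and equal to a leaf, or of the form $s\mapsto\partial_\pi s^-$ or $s\mapsto\partial_\pi s^+$. An *expression* is a map built from atoms by pointwise application. By Lemma 1.2, the image of an expression lies in one $\equiv$-class. The image of a product of two expressions therefore lies in one level.

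**Lemma 2.1.** *If $f$ is an expression and $\mathrm{val}\circ f$ is defined, then $\mathrm{val}\circ f=\mathbf Xf_1\dots f_k$ for some expressions $f_i$. Consequently, whenever these maps are defined, $\partial_\pi\circ f$ is an expression, and $\rho\circ f$ is a product of two expressions if $f$ is.*

*Proof.* Fix $a\in A$ and induct on the length of the head reduction of $f(a)$. Write $f=gf_1\dots f_p$ with $g$ an atom. Then $g(a)$ has a value, and
$$\mathrm{val}\circ g=\mathbf X(\partial_1\circ g)\dots(\partial_j\circ g)$$
is an expression. Replacing $g$ by it moves each $f(s)$ along its head reduction. So we may assume that $g=\mathbf X$, of order $n$ say.

If $p<n$, we are done. Otherwise, apply the induction hypothesis to $t_{\mathbf X}[f_1,\dots,f_n]f_{n+1}\dots f_p$. The consequences follow from the definitions of $\partial_\pi$ and $\rho$. ∎

A *test* on a term $u$ is a condition "$\partial_\pi u$ is defined and $\partial_\pi u\preccurlyeq c$", where the *bound* $c$ is a tame term. Its *weight* is $|c|$. It is *direct* if $\pi$ is empty.

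**Lemma 2.2.** *Let $f$ be an expression and $c$ a tame term with $f(a)\preccurlyeq c$ for some $a\in A$. For $s\in A$, the condition $f(s)\preccurlyeq c$ is equivalent to a finite conjunction of tests on $s^-$ and tests on $s^+$, of total weight at most $|c|$.*

*Proof.* Induct on $|c|$. If $f$ is an atom, the condition is either always true or a single test.

Otherwise $f$ is a product and $c$ is an application. The least $k$ with $\rho^k(f(s))\approx c$ exists by (1.1) and does not depend on $s$. By Lemma 2.1, $\rho^k\circ f=gh$ for some expressions $g,h$. By Lemma 1.3, the condition is equivalent to $g(s)\preccurlyeq c^-$ and $h(s)\preccurlyeq c^+$. Apply the induction hypothesis to both. ∎

**Proposition 2.3.** *A finite system of tests that has a solution and contains a direct test has a greatest solution. In particular, two tame terms with a common lower bound have a greatest lower bound among all terms.*

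*Proof.* Induct on the total weight. If the bound of a direct test is a leaf, this leaf is the only solution.

Otherwise, by (1.1), the $\rho$-orbit of each solution meets the levels of all direct bounds. Fix one solution, and choose a direct bound $c$ whose level $A$ is met first by its orbit. The orbit of any other solution also meets $A$ first. Indeed, otherwise $\rho$ would lead from $A$ to another level and back, contrary to Lemma 1.3.

Let $s$ be a solution and $s'$ the first term of its orbit in $A$. By (1.1) and the choice of $A$, the term $s'$ passes the direct tests. It passes the other tests because it lies on the head reduction of $s$. Thus every solution is below a solution in $A$.

On $A$, the test $s\preccurlyeq c$ is equivalent to $s^-\preccurlyeq c^-$ and $s^+\preccurlyeq c^+$, which have smaller total weight. The identity $s\mapsto s^-s^+$ is an expression, so Lemmas 2.1 and 2.2 split each remaining test without increasing its weight.

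We obtain one system for $s^-$ and one for $s^+$. Each has smaller weight, has a solution, and contains a direct test. Let $u$ and $v$ be their greatest solutions. Then $uv\trianglelefteq c$, so $uv\in A$, and $uv$ is a greatest solution of the original system. ∎

**Proposition 2.4.** *Let $a\approx b$ be tame terms. If $u$ is a least upper bound of $a^-,b^-$ and $v$ is one of $a^+,b^+$, then $uv$ is a least upper bound of $a,b$.*

*Proof.* Any upper bound $c$ of $a,b$ is tame. By Lemma 2.2, on the level of $a$ the condition $s\preccurlyeq c$ is a conjunction of tests on $s^-$ and on $s^+$. By Lemma 1.2, a test passed by two terms is passed by a least upper bound of them. Hence $uv\preccurlyeq c$. ∎

**Theorem 2.5.** *Let $t$ be a tame term of a noncollapsing CLS. Then $\preccurlyeq$ is a partial order on $\mathcal P(t)$, and $\mathcal P(t)$ is a lattice. If the CLS is nonerasing, the covering relations of this lattice are exactly the steps that are not loops.*

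*Proof.* *Antisymmetry and meets.* If $s\preccurlyeq s'\preccurlyeq s$ are tame applications, Lemma 1.3 gives $s\trianglelefteq s'\trianglelefteq s$. So $s=s'$ by induction on size. Meets exist by Proposition 2.3.

*Joins.* Write $s\rightrightarrows a$ if $a$ is obtained by contracting a possibly empty set of disjoint redexes of $s$. We claim that if $s$ is tame, $s\rightrightarrows a$, and $s\rightrightarrows b$, then $a\vee b$ exists, $a\rightrightarrows a\vee b$, and $b\rightrightarrows a\vee b$.

Induct on $s$, the case of a leaf being trivial. If neither move contracts the root, use the induction hypothesis and Proposition 2.4. If both do, then $a=b$. In the remaining case, up to symmetry,
$$s=\mathbf Xu_1\dots u_n,\qquad a=t_{\mathbf X}[u_1,\dots,u_n],\qquad b=\mathbf Xv_1\dots v_n,\qquad u_i\rightrightarrows v_i.$$
If $a=s$, the join is $b$. Otherwise the level of $s$ is not periodic, so it contains no reduct of $a$. A reduction from $b$ to a common upper bound $c$ must then contain a root step, whence $\rho(b)\preccurlyeq c$. Since $a\rightrightarrows\rho(b)$ and $b\rightrightarrows\rho(b)$, the claim follows.

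Now take reductions $t=a_0\Rightarrow\dots\Rightarrow a_p$ and $t=b_0\Rightarrow\dots\Rightarrow b_q$. The claim lets us fill a grid of moves $\rightrightarrows$ by setting
$$d_{i,0}=a_i,\qquad d_{0,j}=b_j,\qquad d_{i+1,j+1}=d_{i+1,j}\vee d_{i,j+1}.$$
By induction, $d_{i,j}=a_i\vee b_j$.

*Covers.* Every cover is a step. Conversely, let $s\Rightarrow s'$ with $s\ne s'$, and let $s\preccurlyeq r\preccurlyeq s'$. If the step is not at the root, Lemma 1.3 and induction on size give $r\in\{s,s'\}$.

Otherwise $s=\mathbf Xu_1\dots u_n$ and $s'=\rho(s)\not\approx s$. By (1.1), either $r=s'$, or $r=\mathbf Xv_1\dots v_n$ and $\rho(s)\preccurlyeq\rho(r)\preccurlyeq s'$. In the second case the two contracta are equal, and nonerasure gives $r=s$. ∎

**Corollary 2.6.** *Consider a noncollapsing CLS.*

1. *If $t$ admits no infinite reduction, then $\mathcal P(t)$ is a finite lattice.*
2. *If the CLS is tame and no step decreases size, then any two equivalent terms have a least common reduct.*

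*Proof.* A term of a periodic level admits an infinite reduction. So in the first case $t$ is tame, and $\mathcal P(t)$ is finite by König's lemma.

In the second case, the set of common reducts is nonempty by confluence and closed under meets by Proposition 2.3. Only finitely many of its elements lie below a given one, so it has a least element. ∎

## 3. Terminating systems and classical birds

A CLS is *top-terminating* if no reduction has infinitely many root steps. Every terminating CLS is top-terminating. By (1.1), a noncollapsing CLS is top-terminating exactly when $\rho$ cannot be iterated indefinitely on any term.

**Theorem 3.1.** *No collapsing CLS has the lattice property. A top-terminating CLS has the lattice property if and only if it is noncollapsing.*

*Proof.* A noncollapsing top-terminating CLS has no periodic level, so Theorem 2.5 applies.

Suppose that $\mathbf Xx_1\dots x_n\to x_i$ is a rule. For $n=1$, we use Giraudo's example $\mathbf{XX}(\mathbf{XXX})$. Its reducts $\mathbf X(\mathbf{XXX})$ and $\mathbf{XX}(\mathbf{XX})$ have two minimal upper bounds, $\mathbf X(\mathbf{XX})$ and $\mathbf{XXX}$.

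For $n\ge2$, let $\alpha(u)$ be the $\mathbf X$-redex with $i$-th argument $u$ and all other arguments equal to a variable $x$. Define $\beta(u)$ likewise with another variable $y$. The reducts of $\alpha\beta\alpha(z)$ correspond to the subwords of $\alpha\beta\alpha$. Among them, $\alpha\beta(z)$ and $\beta\alpha(z)$ have two minimal upper bounds, $\alpha(z)$ and $\beta(z)$. ∎

The next lemma describes how a periodic level can destroy joins.

**Lemma 3.2.** *Consider a CLS with the poset property. Let $T(y,z)$ and $G(z)$ be terms in which the displayed variables occur, and let $E\prec E'$ and $\Omega\prec\Omega'\prec G(\Omega)$. Assume that:*

1. *$T(E',\Omega)\preccurlyeq T(E,G(\Omega))$;*
2. *each step from a reduct $T(u,v)$ of $T(E,\Omega)$ leads to $T(u',v)$ with $u\Rightarrow u'$, or to $T(u,v')$ with $v\Rightarrow v'$, or to a term of the form $T(u',G(v))$.*

*Then $\mathcal P(T(E,\Omega))$ is not a lattice.*

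*Proof.* Call the steps of the last kind *jumps*. A reduction from $T(u,v)$ to $T(u',v')$ with $k$ jumps gives $G^k(v)\preccurlyeq v'$.

The terms $a=T(E',\Omega)$ and $b=T(E,\Omega')$ have the upper bounds $c=T(E',\Omega')$ and $c'=T(E,G(\Omega))$. For $k\ge1$,
$$\Omega'\prec G(\Omega)\preccurlyeq G^k(\Omega)\prec G^k(\Omega').$$
So no reduction from $a$ or $b$ to $c$ contains a jump, and a join of $a,b$ would have to equal $c$. No reduction from $c$ to $c'$ contains a jump either. Hence $c\preccurlyeq c'$ would give $E'\preccurlyeq E$, which is false. ∎

Here are the birds listed in [Gir22b], with their usual rules.

| Order | Rules |
|---|---|
| 1 | $\mathbf Ix\to x$, $\ \mathbf Mx\to xx$ |
| 2 | $\mathbf Kxy\to x$, $\ \mathbf Txy\to yx$, $\ \mathbf M_1xy\to xxy$, $\ \mathbf Wxy\to xyy$, $\ \mathbf Lxy\to x(yy)$, $\ \mathbf Oxy\to y(xy)$, $\ \mathbf Uxy\to y(xxy)$ |
| 3 | $\mathbf Cxyz\to xzy$, $\ \mathbf Vxyz\to zxy$, $\ \mathbf Bxyz\to x(yz)$, $\ \mathbf Sxyz\to xz(yz)$ |
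| 4 | $\mathbf Jxyzw\to xy(xwz)$ |

**Theorem 3.3.** *The CLS on any one of these combinators has the lattice property, except for $\mathbf I$, $\mathbf K$, and $\mathbf L$. The CLS on $\mathbf L$ has the poset property but not the lattice property.*

*Proof.* The birds $\mathbf I$ and $\mathbf K$ are collapsing. The birds $\mathbf T,\mathbf C,\mathbf V,\mathbf B$ decrease size, and $\mathbf J$ is terminating by [PS01]. Theorem 3.1 settles these seven cases. We have seen that $\mathbf M$ is tame.

*The birds $\mathbf M_1$ and $\mathbf W$.* In both systems, a term with at least two arguments keeps at least two. The contractum of a redex $\mathbf Xuv$ is therefore in the domain of $\rho$ only if $u=\mathbf X$. A redex of a periodic level is thus $\mathbf M_1\mathbf M_1v$ or $\mathbf{WW}v$. In the second case, the same argument applied to $\mathbf Wvv$ gives $v=\mathbf W$. These redexes equal their contracta, so both systems are tame.

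*The birds $\mathbf O$ and $\mathbf U$.* Write the rule as $\mathbf Xxy\to y(\gamma(x)y)$. Call a term *unary* if it has a value with one argument. Every application that has a value is unary.

Suppose that $f,g$ are unary and that $fg$ has a value. Then $\rho(fg)=gh$ for some application $h$, and $h$ is the left child of $\rho^2(fg)$. So $h$ has a value and is unary. Iterating makes the head reduction of $fg$ infinite, a contradiction. Hence a product of two unary terms has no value.

If $\rho$ could be iterated indefinitely, the orbit would consist of terms $f_if_{i+1}$ with $\mathrm{val}(f_i)=\mathbf Xa_i$ and $f_{i+2}=\gamma(a_i)f_{i+1}$. Each $\gamma(a_i)$ would have a value without being unary, and so would equal $\mathbf X$. This is impossible for $\mathbf U$. For $\mathbf O$, it gives $a_0=a_2=\mathbf O$, whereas $f_2=\mathbf Of_1$ shows that $a_2=f_1$ is unary. So both systems are top-terminating.

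*The Starling.* Top termination of $\mathbf S$ is, to our knowledge, due to Waldmann [Wal98]. We include a proof. By substituting $\mathbf S$ for the variables, we may restrict to terms without variables.

Call $\mathbf S,\mathbf{SS},\mathbf S(\mathbf{SS}),\dots$ *thin*, and let $D$ be the set of all other terms. A term with a subterm in $D$ is in $D$, and $\mathbf Sx\in D$ implies $x\in D$. From the rule, the sets $D$, $DD$, and $DDD$ are closed under reduction. Terms of $DDD$ have at least three arguments, so they have no value.

An infinite iteration of $\rho$ gives redexes $\mathbf Sx_iy_iz_i$, $i\ge0$, with $\mathrm{val}(x_iz_i)=\mathbf Sx_{i+1}y_{i+1}$ and $z_{i+1}=y_iz_i$. For each $i$ there are two cases.

- (I) The term $x_iz_i$ is already a value. Then $x_i=\mathbf Sx_{i+1}$ and $y_{i+1}=z_i$.
- (II) Its head reduction ends with a step $\mathbf{SS}uv\Rightarrow\mathbf Sv(uv)$. Then $z_i$ occurs on the rightmost branches of $x_{i+1}=v$ and of $y_{i+1}=uv$.

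Successively, $z_1$ and $y_2$ are not leaves, $z_3\in D$, and $z_i\in DD$ for all $i\ge5$. Case (I) shortens $x_i$, so case (II) occurs infinitely often. Let $i<j$ be two successive occurrences with $i\ge5$.

Since $x_{i+1}=\mathbf S(\cdots(\mathbf Sx_j))$ and $z_i\in DD$, the term $z_i$ lies on the rightmost branch of $x_j$. Moreover $x_j\notin DD$, since $x_jz_j$ has a value. So the right child of $x_j$ is in $D$ and its left child is thin. This left child is not $\mathbf S$, because $j$ is in case (II).

Thus $x_jz_j=\mathbf Savz$ with $a$ thin, $v\in D$, and $z\in DD$. If $a=\mathbf Sa'$, a head step gives $\mathbf Sa'z(vz)$, which has the same form. If $a=\mathbf S$, it gives $\mathbf Sz(vz)$. Hence $x_{j+1}\in DD$, and $x_{j+1}z_{j+1}$ has no value, a contradiction.

*The Lark.* Acyclicity is known [Iwa09] and can be seen as follows. No step decreases size. A step preserving size contracts some $\mathbf Lu\ell$ to $u(\ell\ell)$ with $\ell$ a leaf. This decreases by one the sum, over all leaves, of the number of left edges above the leaf.

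Let $E=\mathbf{LL}(\mathbf{LL})$, whose reducts are $E,\mathbf LE,\mathbf L(\mathbf LE),\dots$. Following Smullyan's construction of an egocentric bird, let $v=\mathbf L(\mathbf{LL})(\mathbf L(\mathbf{LL}))$ and $\Omega=vv$. Then
$$\Omega\Rightarrow\mathbf{LL}vv\Rightarrow\mathbf L(vv)v\Rightarrow\Omega\Omega.$$
Lemma 3.2 applies with $T(y,z)=yz$, $G(z)=zz$, $E'=\mathbf LE$, and $\Omega'=\mathbf{LL}vv$. ∎

Since $\mathbf S$ is tame, Corollary 2.6 also recovers the existence of least common reducts proved in [WP26].

## 4. Hierarchical systems

Following [Gir22a], a combinator $\mathbf X$ of order $n$ is *hierarchical* if each $x_i$ occurs in $t_{\mathbf X}$, and only at depth $n+1-i$. Equivalently, $t_{\mathbf X}=h_n$, where
$$h_1=x_1x_1,\qquad h_i\in\{h_{i-1}x_i,\ x_ih_{i-1}\}\quad(2\le i\le n).$$
Let $\Phi(\mathbf X)$ be the set of indices $i$ for which the second choice is made. Call $\mathbf X$ *straight* if $\Phi(\mathbf X)=\emptyset$ and *twisted* if $\Phi(\mathbf X)=\{2\}$. The corresponding right-hand sides are
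$$x_1x_1x_2\dots x_n\qquad\text{and}\qquad x_2(x_1x_1)x_3\dots x_n.$$

Hierarchical steps preserve the height and the set of variables, so all $\equiv$-classes are finite. Contracting $\mathbf Xu_1\dots u_n$ increases size by $|u_1|-1$.

**Theorem 4.1.** *Let $\mathcal C$ be a CLS whose combinators are all hierarchical.*

1. *$\mathcal C$ has the poset property if and only if each combinator is straight or twisted, and at most one is twisted.*
2. *In this case, $\mathcal C$ has the lattice property if and only if it does not contain both a combinator of order $1$ and a twisted combinator of order at least $3$.*

*In particular, among the $2^{n-1}$ hierarchical combinators of order $n\ge2$, exactly two have the lattice property when taken alone.*

*Proof of 1.* In the following cycles, we append enough variables on the right for the head steps to apply. Two twisted combinators $\mathbf R,\mathbf R'$ give a cycle between $\mathbf{RR}(\mathbf R'\mathbf R')$ and $\mathbf R'\mathbf R'(\mathbf{RR})$.

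Suppose that $m=\max\Phi(\mathbf X)\ge3$, and put $p=\mathbf{XX}$ and $r=pp$. If $\Phi(\mathbf X)=\{3\}$, there is a cycle between $px(py)$ and $py(px)$. If $\Phi(\mathbf X)=\{2,3\}$, there is one between $pr(rp)$ and $rp(rp)$.

For $m\ge4$, replace each leaf of the complete binary tree of height $m-1$ by $p$ or $r$. Let $Y$ be the set of resulting terms in which, at the root and at each of its children, the two subtrees have different sizes. This set is nonempty: put $0,1,0,2$ copies of $r$ in the four subtrees at depth $2$.

Each term of $Y$ has the form $pv_2\dots v_m$ or $pv_2\dots v_{m+1}$. Its head step exchanges the children of the nodes $pv_2\dots v_i$ for $i\in\Phi(\mathbf X)$. An exchange at the root of a copy of $r$ does nothing, so the result is in $Y$. The highest exchange is at the root or at its left child, so the step is not a loop. As $Y$ is finite, there is a nontrivial cycle.

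Conversely, assume the stated condition and consider a closed reduction. All its steps preserve size, so each contracted redex $\mathbf Xu_1\dots u_n$ has a leaf as $u_1$. Such a step decreases the number of subterms made of two distinct leaves if $u_1\ne\mathbf X$, and preserves it otherwise. Hence $u_1=\mathbf X$ at every step.

The straight steps are then loops. A twisted step replaces $\mathbf{RR}u_2$ by $u_2(\mathbf{RR})$. It is a loop if $u_2=\mathbf{RR}$, and otherwise it decreases the number of occurrences of $\mathbf{RR}$ as a left child. Thus all steps are loops. ∎

*Proof of 2.* Suppose that $\mathbf M$ has order $1$ and that $\mathbf R$ is twisted of order $n\ge3$. Let $\vec z$ be a list of $n-3$ variables, and put
$$p=\mathbf{RR},\qquad q=\mathbf{MR},\qquad u=pq\vec z,\qquad v=qp\vec z,\qquad r=pp\vec z.$$
The reducts $\mathbf Mu$ and $\mathbf Mv$ of $\mathbf M(qq\vec z)$ have the upper bound $\mathbf Mr$. They also have the upper bound $vr$, since
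$$\mathbf Mu\Rightarrow uu\Rightarrow ur\Rightarrow vr,\qquad \mathbf Mv\Rightarrow vv\Rightarrow vr.$$
By size, reductions from $\mathbf Mu$ or $\mathbf Mv$ to $\mathbf Mr$ have no root step. As $\mathcal P(u)=\{u,r\}$ and $\mathcal P(v)=\{v,r\}$, a join would equal $\mathbf Mr$. But no proper reduct of $\mathbf Mr$ contains $\mathbf M$, so $\mathbf Mr\not\preccurlyeq vr$. The lattice property fails.

For the converse, we first find the levels that are not tame. Let $t$ lie in a periodic level $A$. By finiteness and confluence, $\mathcal P(t)$ has a greatest element $m$. By (1.1), $\rho(m)$ is defined, so maximality forces $m$ to be a redex equal to its contractum. Its level is then stable under $\rho$, and hence is $A$.

By the proof of part 1, $m$ is $\mathbf{XX}u_2\dots u_n$ with $\mathbf X$ straight, or $\mathbf{RR}(\mathbf{RR})u_3\dots u_n$ with $\mathbf R$ twisted. The other redexes of $A$ are obtained by replacing arguments by equivalent ones. So $A$ is tame in the straight case. In the twisted case, the class of $p=\mathbf{RR}$ is
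$$Q=\{p\}\cup\{\mathbf{MR}:\mathbf M\text{ of order }1\},$$
and $A$ is tame if $Q=\{p\}$.

By Theorem 2.5, only one case remains: $\mathbf R$ has order $2$, and all levels other than $B=QQ$ are tame. For $q,q'\in Q\setminus\{p\}$, the poset $\mathcal P(qq')$ is generated by the chains
$$qq'\prec pq'\prec q'p\prec pp,\qquad qq'\prec qp\prec pp.$$
It is a pentagon or a chain. Thus $\mathcal P(t)$ is a lattice for all $t\in B$.

A finite poset with a least element and binary joins is a lattice. It therefore suffices to prove the following two statements, which we do by lexicographic induction on the height of $t$ and the cardinality of $\mathcal P(t)$.

- (α) If $t\notin B$ is an application and $t\trianglelefteq a,b$, then $d=(a^-\vee b^-)(a^+\vee b^+)$ is the join of $a,b$.
- (β) Any two elements of $\mathcal P(t)$ have a join.

For (α), let $c$ be an upper bound of $a,b$. If $c\approx t$, Lemma 1.3 gives $d\preccurlyeq c$. Otherwise $t\prec\rho(t)$ and $\rho(a),\rho(b)\preccurlyeq c$. Write
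$$\rho(t)=h_n[\vec r],\qquad\rho(a)=h_n[\vec u],\qquad\rho(b)=h_n[\vec v],$$
with $r_i\preccurlyeq u_i,v_i$. By Lemma 1.2, $\rho(d)=h_n[\vec u\vee\vec v]$. We check by induction on $i$ that
$$h_i[\vec u]\vee h_i[\vec v]=h_i[\vec u\vee\vec v].$$
If $h_i[\vec r]\notin B$, apply (α) to this term, which either has smaller height than $t$ or equals $\rho(t)$. If $h_i[\vec r]\in B$, it has height $2$. Then either $i=1$ and $r_1\in Q$, or $i=2$, $r_1$ is a leaf, and $r_2\in Q$. Each element of $Q$ has at most two reducts, so $(u_1,\dots,u_i)$ and $(v_1,\dots,v_i)$ are comparable and the equality is immediate. Taking $i=n$ gives $d\preccurlyeq\rho(d)\preccurlyeq c$.

For (β), we may assume that $t$ is an application outside $B$. Let $a,b\in\mathcal P(t)$. If both lie in the level of $t$, use Lemma 1.3 and (α).

Otherwise, say $b\not\approx t$. Then $t\prec\rho(t)\preccurlyeq b$, and by Lemma 1.3 no reduct of $b$ lies in the level of $t$. If $a\approx t$, we may therefore replace $a$ by $\rho(a)$ without changing the common upper bounds. Now $a,b\in\mathcal P(\rho(t))$, and the induction hypothesis applies. ∎

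The last case shows that tameness is not necessary for the lattice property. The CLS with rules $\mathbf Mx\to xx$ and $\mathbf Rxy\to y(xx)$ has this property but is not tame.

## 5. Undecidability

A *counter machine* has two counters, initially zero, and finitely many labelled instructions of four kinds:

- increment the first counter and go to $i$;
- exchange the counters and go to $i$;
- go to $i$ if the first counter is zero, and otherwise decrement it and go to $j$;
- halt.

Whether such a machine halts is undecidable [Min67].

**Theorem 5.1.** *From a counter machine, one can compute two noncollapsing systems $\mathcal C_1,\mathcal C_2$, each with a single combinator, such that:*

1. *if the machine does not halt, both have the lattice property;*
2. *if it halts, $\mathcal C_1$ lacks the poset property, while $\mathcal C_2$ has the poset property but not the lattice property.*

*Hence both properties are undecidable, and the lattice property is undecidable among systems with the poset property.*

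The difficulty is that both properties concern all terms, including those that encode no computation. We build a rule for which any periodic level forces an equation $u\equiv F^k(\mathbf X,u)$. Here $F(\mathbf X,u)$ runs the machine from its initial configuration and erases $u$ if the machine halts.

*Proof.* **The rule.** Label the instructions $5,\dots,q$, the initial one being $5$. Put $K=q+3$ and $N=8K$. Among the variables $x_1,\dots,x_N$, we name ten *registers*:
$$x=x_1,\qquad a=x_2,\qquad(p,b,c,d,\tau,e,z,y)=(x_K,x_{2K},\dots,x_{8K}).$$
For $3\le i\le q$, let $\langle i,u\rangle=e(ee\cdots e)u$, where the inner term has $i$ arguments. Abbreviate $\langle i,e\rangle$ to $\langle i\rangle$. Define tuples $\Delta_k$ for $0\le k\le q$ as follows.

| $k$ | $\Delta_k$ |
|---|---|
| $0,1,2$ | $(p,b,c,d,\tau)$ |
| $3$ | $(b,\langle3\rangle,c,d,\tau)$ |
| $4$ | $(d,a,c,d,\tau)$ |
| increment, go to $i$ | $(\langle i\rangle,\langle4,b\rangle,c,d,\tau)$ |
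| exchange, go to $i$ | $(\langle i\rangle,c,b,d,\tau)$ |
| zero test, go to $i$ or $j$ | $(b,\langle i\rangle,c,\langle j\rangle,\tau)$ |
| halt | $(e,e,e,e,e)$ |

Consider the term $eu_1\dots u_N$ with $u_1=\langle5\rangle$, $u_{2K}=u_{3K}=\langle3\rangle$, $u_{5K}=ey$, and all other $u_i=e$. Let $F(x,y)$ be obtained from it by replacing $e$ by $x$. Put
$$G(x,z)=z\ \text{ for }\mathcal C_1,\qquad G(x,z)=z\,x\,F(xxx,F(x,x))\ \text{ for }\mathcal C_2.$$
The rule is
$$\mathbf Xx_1\dots x_N\to xf_1\dots f_N,$$
where:

- $f_1=p$, $\ f_{7K}=G(x,z)$, and $f_{8K}=F(x,y)$;
- $f_{mK-k}$ is the $m$-th entry of $\Delta_k$, for $m\in[5]$ and $0\le k\le q$;
- all other $f_i$, including $f_2$, equal $e$.

**Simulation.** A *state* is a term with head $\mathbf X$ and at least $N$ arguments. We refer to its arguments by the register names. If $x=\mathbf Xv_1\dots v_k$ with $k\le q$, the head step produces the arguments $v_1,\dots,v_k,f_1,\dots,f_N$, followed by the old arguments beyond position $N$.

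This step loads $\Delta_k$ into $(p,b,c,d,\tau)$ and preserves $e$. The new $x$ is $v_1$ if $k\ge1$, and is the old $p$ if $k=0$.

Suppose that $e=\mathbf X$ and $x=\langle i,u\rangle$. The next three head steps have $k=2$, $k=i$, and $k=0$. They successively load $u$ into $a$, apply $\Delta_i$, and copy $p$ into $x$.

Encode integers by $\underline0=\langle3\rangle$ and $\underline{m+1}=\langle4,\underline m\rangle$. Encode the configuration with instruction $i$ and counters $m,n$ by $x=\langle i\rangle$, $b=\underline m$, $c=\underline n$. By the table, an increment or an exchange is simulated in three head steps, and a zero test in six. So the head reduction of $F(\mathbf X,u)$ simulates the machine, with $\tau=\mathbf Xu$ until a halt instruction is executed.

**Periodic levels.** No step decreases the number of arguments of a term, and a head step needs at least $N$ of them. So only values have a value, and the domain of $\rho$ is the set of redexes. If $t$ and $\rho(t)$ are both redexes, then $x=\mathbf X$ in $t$.

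Hence every term of a periodic level is a redex with $x=\mathbf X$. On such terms, $\rho$ replaces $y$ by $F(\mathbf X,y)$ and $z$ by $G(\mathbf X,z)$. A periodic level thus yields a term $u$ and an integer $k\ge1$ with
$$u\equiv F^k(\mathbf X,u),\tag{5.1}$$
where the iteration is in the second variable.

It also follows that $\mathcal C_2$ has no closed reduction of positive length. Indeed, one starting from a term of least size must contain a root step, so all its terms lie in periodic levels. Along it, the number of arguments of $z$ never decreases and increases at each root step, which is impossible. So $\mathcal C_2$ always has the poset property and has no loops.

**The machine does not halt.** Let $\mu(u)$ be the least size of a term equivalent to $u$. We show that $\mu(F(\mathbf X,u))>\mu(u)$. This excludes (5.1), so Theorem 2.5 gives the lattice property.

Let $Y\equiv F(\mathbf X,u)$. The *pieces* of a term are the term itself and, recursively, the pieces of its arguments. Call a term *clean* if each of its pieces with exactly one argument is a subterm of $Y$.

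The term $Y$ is clean, and arguments of clean terms are clean. Applying a clean term to at least two clean terms gives a clean term. The terms $f_1,\dots,f_{6K}$ are built from $x_1,\dots,x_{6K}$ by such applications. By induction, the first $6K$ arguments of every term in the head reduction of $Y$ are clean.

Apply Lemma 1.1 to a common reduct of $Y$ and $F(\mathbf X,u)$. Throughout the head reduction of $F(\mathbf X,u)$ we have $\tau=\mathbf Xu$. So the head reduction of $Y$ contains a state with $\tau\equiv\mathbf Xu$. Since only values have a value, this argument is $\mathbf Xu'$ with $u'\equiv u$. It is clean, hence a subterm of $Y$. Therefore $|Y|>|u'|\ge\mu(u)$.

**The machine halts.** Follow the head reduction of $F(\mathbf X,\xi)$ for a variable $\xi$. By induction, until the halt instruction has been executed, $\xi$ occurs only in the arguments at positions $5K-q,\dots,5K+q$. The only register among these is $\tau$. The halt instruction overwrites $\tau$, and the next head step erases the remaining occurrences. So there is a state $E$ without variables such that
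$$F(\mathbf X,u)\preccurlyeq E\quad\text{for every term }u.\tag{5.2}$$

Let $T(y,z)=\mathbf Xg_1\dots g_N$, where $g_{7K}=z$, $g_{8K}=y$, and every other $g_i$ is $f_i$ with all variables replaced by $\mathbf X$. These other arguments contain no redex, and all registers except $y,z$ equal $\mathbf X$. A step from $T(u,v)$ thus takes place in $u$, takes place in $v$, or is the root step
$$T(u,v)\Rightarrow T(F(\mathbf X,u),G(\mathbf X,v)).\tag{5.3}$$

In $\mathcal C_1$, (5.2) and (5.3) give the nontrivial cycle
$$T(E,\mathbf X)\Rightarrow T(F(\mathbf X,E),\mathbf X)\preccurlyeq T(E,\mathbf X).$$

In $\mathcal C_2$, let $\Omega$ be the contractum of the redex with $p=\mathbf{XXX}$ and all other arguments $\mathbf X$. In $\Omega$ we have $x=p=\mathbf{XXX}$ and $y=F(\mathbf X,\mathbf X)$. Its head step gives a state $\Omega'$ with $p=\mathbf{XXX}$ and all other registers $\mathbf X$. This state has two arguments beyond position $N$, namely $\mathbf X$ and $F(\mathbf{XXX},F(\mathbf X,\mathbf X))$. Hence
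$$\Omega\Rightarrow\Omega'\Rightarrow G(\mathbf X,\Omega).$$

Let $E\Rightarrow E'$ be the head step of $E$. Since $\mathcal C_2$ has no loops, these three steps are strict. By (5.2) and (5.3), $T(E',\Omega)\preccurlyeq T(E,G(\mathbf X,\Omega))$. Lemma 3.2 now shows that $\mathcal P(T(E,\Omega))$ is not a lattice. ∎

## Open questions and future work

The lattice property of the Mockingbird is shared by a large class of systems, but no algorithm recognizes all the systems that have it. Three questions remain.

**(1)** The rules of Section 5 erase variables, and their classes are infinite. Is the lattice property decidable for systems known to be locally finite?

**(2)** Giraudo also asked when a system is rooted, meaning that each $\equiv$-class has a unique minimal element. We have not treated this property.

**(3)** Theorems 3.1 and 4.1 supply many families of finite lattices. Can their elements, covers, and intervals be enumerated as in [Gir22a]?
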